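\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\wt}{\widetilde}
\newcommand{\IL}{\mathrm I_-}

\title{Global Asymptotics of the Hahn Polynomials,\\ Uniformly in All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

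\begin{abstract}
We obtain asymptotic formulas for the Hahn polynomials $Q_n(x;\alpha,\beta,N)$ which cover the complex $x$-plane and hold uniformly for all $N\ge n$ and all $\alpha,\beta>-1$. The error is $O(1/(n+\min(\alpha,\beta)))$ with an absolute constant, and no relation among $n$, $N$, $\alpha$ and $\beta$ is assumed. Away from the interval of oscillation, the approximant is made of an explicit exponential factor and a gamma function. Near this interval, endpoints included, it is a Jacobi polynomial whose argument is found by matching phases. The proofs use a Riccati equation in the first region and a phase-preserving deformation of the parameters in the second.
\end{abstract}

\section{Introduction}

Let $\alpha,\beta>-1$. The Hahn polynomial of degree $n\le N$ is the terminating series
\begin{equation}
Q_n(x)=Q_n(x;\alpha,\beta,N):={}_3F_2(-n,-x,n+\alpha+\beta+1;-N,\alpha+1;1).
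\label{Q}
\end{equation}
One has $\sum_{x=0}^N Q_n(x)Q_m(x)\rho(x)=h_n\delta_{n,m}$, where
\begin{equation}
\rho(x)=\frac{(\alpha+1)_x(\beta+1)_{N-x}}{x!\,(N-x)!},\qquad
h_n=\frac{(-1)^n(n+\alpha+\beta+1)_{N+1}(\beta+1)_n\,n!}{(2n+\alpha+\beta+1)(\alpha+1)_n(-N)_nN!};
\label{norm}
\end{equation}
see \cite[\S9.5]{KLS}. We write $\pi_n(x)$ for the monic multiple of $Q_n(x)$, and assume throughout that $n\ge2$. It is convenient to shift the variables by putting
\begin{equation}
z:=x+\hf,\qquad \nu:=n+\hf,\qquad M:=N+1,\qquad u(z):=\pi_n(x),
\end{equation}
and to introduce
\begin{equation}
\begin{gathered}
\lambda:=\nu(\nu+\alpha+\beta),\qquad \sigma:=2\nu+\alpha+\beta,\qquad J:=M+\nu+\alpha+\beta,\\
\La:=\nu+\min(\alpha,\beta),\qquad \ell:=J\La/\sigma .
\end{gathered}
\label{par}
\end{equation}
Here $\La$ will be the large parameter, and $\ell$ the unit of length in the $z$-plane.

The asymptotics of $Q_n$ have been studied one regime at a time. For fixed $\alpha,\beta$ and $n=O(N^{1/2})$, Sharapudinov \cite{Shar} compared $Q_n$ with a Jacobi polynomial. Baik et al.\ \cite{BKMM} treated the case in which $n$, $\alpha$ and $\beta$ are all proportional to $N$. Lin and Wong \cite{LW} took $\alpha,\beta$ fixed and $n/N$ equal to a constant in $(0,1)$, and gave formulas in Airy, gamma and elementary functions which cover the complex plane with error $O(1/n)$. For $\alpha=\beta=0$ and real $x$, Pan and Wong derived complete expansions, first for fixed $n/N$ \cite{PW1} and then for $n/N\to1$ and $n/N\to0$ \cite{PW2}; the last case splits into several subcases with different approximants. Local limits of the associated kernel, including the regime $n^2\asymp N$, are discussed in \cite{NNS}. In the theory of angular momentum, Littlejohn and Yu \cite{LY} proposed approximating the $6j$-symbol by a rotation matrix, with the angle chosen to make the semiclassical phases agree; see also \cite{Yu}. Their derivation is semiclassical and is supported by numerical tests.

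Our aim is to remove both restrictions in the theorem of Lin and Wong, on $n/N$ and on $\alpha,\beta$, while keeping the whole complex plane and the size of the error. Theorem \ref{main} gives formulas with error $O(1/\La)$, hence $O(1/n)$, where the constant is absolute. Near the interval of oscillation, the formula is a rigorous counterpart, for the Hahn polynomials and for complex $x$, of the one in \cite{LY}. The approximant there is a Jacobi polynomial with parameters $\alpha$ or $N-n-x$, and $\beta$ or $x-n$. An approximant with this much freedom is needed, because every Kummer function ${}_1F_1(-x;\alpha+1;s)$, $s>0$, and every Krawtchouk polynomial is a limit of \eqref{Q} along which $\La\to\infty$. Like \cite{LW}, we give the leading term and a bound for the error, not a complete expansion.

The paper is organized as follows. Section 2 collects the facts about $Q_n$ that we need. In Section 3 we define the outer approximant, and in Section 4 we study the Riccati equation for $u(z+1)/u(z)$. In Section 5 we construct a flow which sends two parameters to infinity while preserving the phase. In Section 6 we follow the hypergeometric sum along this flow. The main theorem is stated and proved in Section 7. Section 8 treats some special cases, among them the Clebsch--Gordan coefficients.

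\section{Preliminaries}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The letter $c$ denotes small positive constants. In Sections 2--4, constants may depend on two fixed numbers $\delta\in(0,1)$ and $K$, and on nothing else, and $\La$ is sufficiently large. When Cauchy's estimates are used, the domain is tacitly shrunk by a small fixed fraction of its scale; this happens only finitely many times. Note that
\[
\nu\le2\La\le\sigma\le J,\qquad \La\le\ell\le J/2 .
\]

\subsection{The band}

Put
\begin{equation}
G_+(z):=(z+\alpha)(z-M),\qquad G_-(z):=z(z-M-\beta),\qquad C:=G_++G_-+\lambda .
\end{equation}
Comparing coefficients gives
\begin{equation}
C^2-4G_+G_-=\sigma^2(z-a)(z-b),\qquad a:=(\sqrt{\sA}-\sqrt{\sC})^2,\quad b:=(\sqrt{\sA}+\sqrt{\sC})^2,
\label{ab}
\end{equation}
where
\[
\sA:=\frac{(\nu+\alpha)(\nu+\alpha+\beta)(M-\nu)}{\sigma^2},\qquad \sC:=\frac{\nu(\nu+\beta)J}{\sigma^2}.
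\]
In particular $\sigma\sqrt{ab}=|\lambda-\alpha M|$; more precisely, $\sigma(\sC-\sA)=\lambda-\alpha M$. We call $[a,b]$ the \emph{band}. The reflection formula
\begin{equation}
\pi_n(x;\alpha,\beta,N)=(-1)^n\pi_n(N-x;\beta,\alpha,N)
\label{refl}
\end{equation}
corresponds to $z\mapsto M-z$, $\alpha\leftrightarrow\beta$, which interchanges $G_+$ and $G_-$. Hence $[a,b]\subset[0,M]$. On $(a,b)$ we have $G_+G_->0$, so $z+\alpha$ and $M+\beta-z$ have the same sign. Their sum is positive, and so both are positive there.

Let $z_1,\dots,z_n$ be the zeros of $u$. Write $\pi_{n-1}(x)/\pi_n(x)=\sum m_i/(z-z_i)$, so that $m_i>0$ and $\sum m_i=1$. We call $z_i$ \emph{exceptional} if $\dist(z_i,[a,b])\ge\delta\ell/8$.

\begin{lemma}\label{basic}
The numbers $\sC$, $b-a$ and $z_i-a$ are $O(\ell)$, with absolute constants. For $|z-a|\le K\ell$,
\begin{equation}
|G_\pm|\lesssim J\ell,\qquad |G_\pm'|\lesssim J,\qquad |G_+-G_-|+\lambda\lesssim\sigma\ell .
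\label{sizes}
\end{equation}
The sum of the $m_i$ over the exceptional zeros is $O(e^{-c\La})$.
\end{lemma}

\begin{proof}
Clearly $\sC\le2\ell$. The other assertions are invariant under reflection, so let $\alpha\le\beta$. Then $\sA\le\ell$ and $|\alpha|\lesssim\La$. Thus $b\lesssim\ell$, and \eqref{sizes} follows, since $G_+-G_-=(\alpha+\beta)z-\alpha M$ and $\sigma\ell=J\La$.

By \cite[\S9.5]{KLS}, the $z_i$ are the eigenvalues of the Jacobi matrix $\mathsf H$ with diagonal entries $\sA_j+\sC_j+\hf$, $0\le j<n$, and off-diagonal entries $\sqrt{\sA_{j-1}\sC_j}$, where
\[
\sA_j=\frac{(j+\alpha+1)(j+\alpha+\beta+1)(N-j)}{(2j+\alpha+\beta+1)(2j+\alpha+\beta+2)},\qquad
\sC_j=\frac{j(j+\beta)(j+\alpha+\beta+N+1)}{(2j+\alpha+\beta)(2j+\alpha+\beta+1)} .
\]
We have $\sA_j\le N(j+\alpha+1)/(2j+\alpha+\beta+2)\lesssim\ell$. Also $\sC_0=0$, and $\sC_j\le jJ/(2j+\alpha+\beta+1)\lesssim\ell$ for $j\ge1$. Hence $z_i\lesssim\ell$.

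Fix a small $\varepsilon>0$, and let $\mathsf H'$ be the corner of $\mathsf H$ with indices $j\ge n-1-\varepsilon\La$. For these $j$, $\sA_j=\sA+O(\varepsilon\ell)$ and $\sC_j=\sC+O(\varepsilon\ell)$. By Gershgorin's theorem, the spectrum of $\mathsf H'$ lies in $[a-\delta\ell/16,b+\delta\ell/16]$ if $\varepsilon$ is small enough. Let $f$ be the Chebyshev polynomial of degree $\lfloor\varepsilon\La\rfloor$ for this interval, with maximum $1$ there, and let $\mathbf e$ be the last basis vector. Since $\mathsf H$ is tridiagonal,
\[
\sum m_if(z_i)^2=\|f(\mathsf H)\mathbf e\|^2=\|f(\mathsf H')\mathbf e\|^2\le1 .
\]
At an exceptional zero $|f|\gtrsim e^{c\La}$, which proves the last assertion.
\end{proof}

\subsection{The difference equation and the basic sum}

In our variables, the difference equation in \cite[\S9.5]{KLS} reads
\begin{equation}
G_+(z+\hf)u(z+1)+G_-(z-\hf)u(z-1)=\big(C(z)+\qt\big)u(z).
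\label{de}
\end{equation}
We also need the structure relation
\begin{equation}
G_+(z+\hf)\big(u(z+1)-u(z)\big)=(nz+c_1)u(z)+c_2\pi_{n-1}(x),
\label{struct}
\end{equation}
in which the values of the constants $c_1,c_2$ will not matter. To prove it, sum by parts using $\rho(x)G_+(x+1)=\rho(x+1)G_-(x+1)$. This shows that the left-hand side is orthogonal to all polynomials of degree at most $n-2$.

Finally, Leibniz's rule applied to the Rodrigues formula gives the classical representation
\begin{equation}
Q_n(x)=\frac{\Gamma(\alpha+1)\Gamma(n+\beta+1)\,n!\,(N-n)!}{N!}\,\Gamma(x+1)\Gamma(N-x+1)\,S(z),
\label{QS}
\end{equation}
where $S(z)=\sum_{k=0}^n\tau_k$,
\begin{equation}
\tau_k:=\frac{(-1)^k}{k!\,(n-k)!\,\Gamma(k+A+1)\Gamma(B+\hf-k)\,\Gamma(k+p+1)\Gamma(q+\hf-k)},
\label{tau}
\end{equation}
and $\{A,p\}=\{\alpha,M-\nu-z\}$, $\{B,q\}=\{\nu+\beta,z\}$. The order within each pair will be chosen in Section 5.

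\section{The Auxiliary Functions}

For $z\notin[a,b]$, let $R(z):=\sigma\sqrt{(z-a)(z-b)}$, with $R\sim\sigma z$ at infinity, and put
\begin{equation}
X_\pm:=\frac{C\pm R}2,\qquad r_0:=\frac{X_+}{G_+}=\frac{G_-}{X_-},\qquad
\chi:=\begin{cases}1,&\alpha M<\lambda,\\0,&\alpha M\ge\lambda.\end{cases}
\label{r0}
\end{equation}
Then $r_0=1+\nu/z+O(z^{-2})$ as $z\to\infty$. Zeros and poles of $r_0$ can occur only in the set $Z:=\{0,-\alpha,M,M+\beta\}$. At a point of $Z$ to the left of $a$ we have $R=-|C|$. Thus $X_+=0\ne X_-$ there if $C>0$, and $X_-=0\neq X_+$ if $C<0$. Since
\[
C(0)=\lambda-\alpha M,\qquad C(-\alpha)=\lambda+\alpha(M+\alpha+\beta),
\]
we obtain the following.

\begin{prop}\label{sing}
Suppose $a>0$. At $z=0$, the function $r_0$ has a simple zero if $\chi=1$, and is analytic and nonzero if $\chi=0$. For any $a\ge 0$, it is analytic and nonzero at $z=-\alpha$ provided that $-\alpha<a$, $\alpha\ne0$ and $C(-\alpha)>0$; in particular, whenever $\alpha>0$.
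\end{prop}

If $\alpha\le0$ then $\chi=1$, and if $\chi=1$ then $a\le\sC\le2\ell$. Together with the reflected statements, this shows that all zeros and poles of $r_0$ lie within $O(\ell)$ of $a$.

\begin{defi}\label{defPi}
For $z\in\mathbb C\setminus[0,\infty)$, let
\begin{gather}
g(z):=\nu\log(-z)+\int_{-\infty}^z\Big(\log r_0(t)-\frac\nu t\Big)dt,\qquad
D(z):=\frac{\sqrt{2\pi}\,e^z(-z)^{-z}}{\Gamma(\hf-z)},\\
\Pi_0(z):=\frac{(-1)^ne^{g(z)}}{(a-z)^{1/4}(b-z)^{1/4}},\qquad \Pi(z):=\Pi_0(z)D(z)^\chi,
\end{gather}
where $\log r_0$ vanishes at $-\infty$ and the other branches are principal.
\end{defi}

The function $D$ is, up to scaling, the one used in \cite{WW,LW}. Set
\[
\IL:=\{z:\ \dist(z,[a,b])\ge\delta\ell,\ \Re z\le(a+b)/2\}.
\]
Points of $\IL$ are at distance at least $\delta\ell$ from $[a,\infty)$. We speak of the \emph{saturated case} if $\chi=1$ and $a\ge\delta\ell/2$. In that case $2\La\sigma+J\ge\lambda-\alpha M\ge\sigma a\ge\delta J\La/2$, and therefore
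\begin{equation}
J\asymp\sigma,\qquad \ell\asymp\La,\qquad C(0)\gtrsim\sigma\ell,\qquad C(-\alpha)>0 .
\label{sat}
\end{equation}
The derivative of $g(z)+\chi(z-z\log(-z))$ is $\log\big(r_0(z)/(-z)^\chi\big)$. By Proposition \ref{sing}, $\Pi$ therefore continues analytically across $[0,a)$ when $\chi=0$ and in the saturated case. In the remaining case, $\IL$ is at distance at least $\delta\ell/2$ from $[0,\infty)$. So $\Pi$ is always analytic within distance $\delta\ell/2$ of $\IL$. It has no zeros there, except for simple zeros at $x=0,1,2,\dots$ in the saturated case.

Call $z$ \emph{regular} if $|z-a|\le K\ell$, $\dist(z,[a,b])\ge\delta\ell/2$ and $\dist(z,Z)\ge\delta\ell/100$. A non-regular point of $\IL$ with $|z-a|\le(K-1)\ell$ is close to $0$ or $-\alpha$. It is then the center of a circle of regular points, of radius $\delta\ell/50$ or $\delta\ell/25$. This lets us extend estimates to such points by the maximum principle. Put
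\[
r_1(z):=\Big[r_0\Big(1-\frac{R'}{2R}\Big)\Big](z+\hf).
\]

\begin{lemma}\label{ratioPi}
At regular points,
\begin{equation}
\max(|X_+|,|X_-|)\asymp J\ell
\label{big}
\end{equation}
and $\Pi_0(z+1)/\Pi_0(z)=r_1(z)(1+O(\ell^{-2}))$. At regular points within $\delta\ell/4$ of $\IL$,
\begin{equation}
\Pi(z+1)/\Pi(z)=r_1(z)\big(1+O(\ell^{-2})\big).
\label{rPi}
\end{equation}
In the saturated case, \eqref{big} and \eqref{rPi} hold for all $z\in\IL$ with $|z-a|\le(K-1)\ell$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{big} follows from \eqref{sizes}. If $J\lesssim\sigma$, as in the saturated case, the lower bound follows from $|X_+-X_-|=|R|\gtrsim\sigma\ell$. If $J\ge2\sigma$, then $M\ge J/2$, and we may assume $\alpha\le\beta$. At a regular point, $|z-M|\ge\max(\delta\ell/100,\,J/2-O(\ell))\gtrsim J$, and likewise for $z-M-\beta$. Hence $|X_+X_-|=|G_+G_-|\gtrsim(J\ell)^2$.

Now use the expression for $r_0$ in \eqref{r0} which contains the larger of $X_\pm$. Since $X_\pm'=O(J)$, it gives $r_0'/r_0=O(1/\ell)$ at regular points. The assertion about $\Pi_0$ follows by applying the midpoint rule in
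\[
\frac{\Pi_0(z+1)}{\Pi_0(z)}=\Big(\frac{R(z)}{R(z+1)}\Big)^{1/2}\exp\int_z^{z+1}\log r_0(t)\,dt .
\]
For $\Pi$ with $\chi=1$, the exponential is replaced by $(z+\hf)\exp\int_z^{z+1}\log(r_0(t)/t)\,dt$. The logarithmic derivative of $r_0(t)/t$ is $O(1/\ell)$ at regular points. In the saturated case it is analytic near $0$ and $-\alpha$, so the bound holds there too.
\end{proof}

\section{The Riccati Equation}

Let
\[
Y(z):=G_+(z+\hf)\frac{u(z+1)}{u(z)},\qquad Y^*(z):=G_-(z+\hf)\frac{u(z)}{u(z+1)} .
\]
Equation \eqref{de} says that $Y(z)+Y^*(z-1)=C(z)+\qt$, that is,
\begin{equation}
Y(z)=C(z)+\qt-\frac{(X_+X_-)(z-\hf)}{Y(z-1)} .
\label{ric}
\end{equation}

\begin{lemma}\label{ratiou}
Let $\eta:=\ell e^{-c\La/2}$, with $c$ as in Lemma \ref{basic}. Suppose that $\dist(z,[a,b])\ge\delta\ell/2$, that $|z-a|\le K\ell$, that \eqref{big} holds, and that $z$ and $z+1$ are at distance at least $\eta$ from the zeros of $u$. Then
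\begin{equation}
\frac{u(z+1)}{u(z)}=r_1(z)\Big(1+O\Big(\frac1{\La\ell}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $K$ large. By \eqref{struct},
\[
Y(z)-G_+(z+\hf)=nz+c_1+c_2\sum\frac{m_i}{z-z_i}.
\]
On $|z-a|=K\ell$ we have $u(z+1)/u(z)-1=O(n/\ell)$, so this function is $O(nJ)=O(\sigma\ell)$ there. Cauchy's formula gives $na+c_1=O(\sigma\ell)$ and $c_2=O(\sigma\ell^2)$. Let $v^\sharp$ be the part of $c_2\sum m_i/(z-z_i)$ coming from the exceptional zeros, and write
\[
Y(z)=X_+(z+\hf)+v(z)+v^\sharp(z).
\]
By \eqref{sizes}, $v$ is analytic and $O(\sigma\ell)$ in the connected domain $\dist(z,[a,b])>\delta\ell/4$, $|z-a|<2K\ell$. Equation \eqref{ric} becomes $\mathcal E[v+v^\sharp]=0$, where
\begin{equation}
\mathcal E[v]:=-Rv_-+X_+(\kappa-v+v_-)+(\kappa-v)v_- .
\label{E}
\end{equation}
Here $v_-=v(z-1)$, the functions $R$ and $X_+$ are evaluated at $z-\hf$, and
\[
\kappa:=C(z)+\qt-X_+(z+\hf)-X_-(z-\hf)=-\hf R'+O(1+\sigma/\ell).
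\]

By Lemma \ref{basic}, $|v^\sharp|\lesssim\sigma\ell^2e^{-c\La}/|\Im z|$ and $|v^\sharp-v^\sharp_-|\lesssim\sigma\ell^2e^{-c\La}/|\Im z|^2$. Hence
\[
|\mathcal E[v]|\lesssim(\sigma\ell)^2e^{-c\La}\ell^2/|\Im z|^2 .
\]
On a circle with real center $t$ and radius $\varrho\asymp\ell$, we have $|(z-t)^2-\varrho^2|=2\varrho|\Im z|$. The maximum principle for $((z-t)^2-\varrho^2)^2\mathcal E[v]$ therefore removes the factor $\ell^2/|\Im z|^2$. Since $\sigma\ell=J\La$, it follows that $\mathcal E[v]=O(J^2)$ throughout.

Both $\kappa$ and $v-v_-$ are $O(\sigma)$, so \eqref{E} gives $v(v+R)=O(J\sigma\ell)$. As $|R|\asymp\sigma\ell=J\La$, either $v=O(J)$ or $v+R=O(J)$, and the same alternative holds in the whole domain. In the Laurent expansion of $v$ at infinity, the coefficient of $z-a$ is $n-\nu=-\hf$. The second alternative would thus give $\sigma-\hf=O(J/\ell)=O(\sigma/\La)$, which is false. So $v=O(J)$, and $v-v_-=O(J/\ell)$.

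Returning to \eqref{E}, we find $Rv_-=-\hf X_+R'+O(J^2)$. At $z$ and $z+1$ we have $v^\sharp=O(J/\La)$, by the choice of $\eta$. Consequently
\[
Y(z)=\Big[X_+\Big(1-\frac{R'}{2R}\Big)\Big](z+\hf)+O\Big(\frac J\La\Big),\qquad
Y^*(z)=\Big[X_-\Big(1+\frac{R'}{2R}\Big)\Big](z+\hf)+O\Big(\frac J\La\Big),
\]
where the second formula comes from $Y^*(z-1)=X_-(z-\hf)+\kappa-v-v^\sharp$. The lemma follows from whichever formula contains the larger of $X_\pm$.
\end{proof}

The next two lemmas concern the nodes $x=0,1,2,\dots$. There \eqref{ric} starts from $Y(\hf)=C(\hf)+\qt$, because $G_-(0)=0$.

\begin{lemma}\label{void}
If $\chi=0$, then $u$ has no zeros in $z\le a-\delta\ell/4$.
\end{lemma}

\begin{proof}
We may assume $a>0$. Then $\alpha>0$, and $C<0$ on $[0,a)$ by \eqref{ab}. The function
\[
f:=\sqrt{G_+G_-}=\sqrt{z(z+\alpha)}\,\sqrt{(M-z)(M+\beta-z)}
\]
is concave on $[0,a]$, being the product of an increasing and a decreasing nonnegative concave function. For $0\le z\le a-\delta\ell/8$ we have $|C|\lesssim J(a-z)$, so
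\[
-C-2f=\frac{R^2}{|C|+2f}\gtrsim\frac{\sigma^2\ell}{J}=\sigma\La .
\]
Thus $-C(z)-\qt\ge f(z+\hf)+f(z-\hf)$ at the nodes in this range. By \eqref{ric} and induction, $-Y(z)\ge f(z+\hf)>0$ at these nodes. Since $G_+<0$, the polynomial $u$ has the same sign at all of them. Any two zeros of $u$ are separated by a node \cite[Theorem 3.41.2]{Sz}, and the lemma follows.
\end{proof}

\begin{lemma}\label{nodes}
In the saturated case, for integers $0\le j\le a-\delta\ell/4$,
\begin{equation}
Q_n(j)=\frac{1+O(1/\La)}{(\alpha+1)_j(-N)_j}\Big(\frac{R(\hf)}{R(j+\hf)}\Big)^{1/2}\exp\int_{1/2}^{j+1/2}\log X_-(t)\,dt .
\label{Qj}
\end{equation}
\end{lemma}

\begin{proof}
We work on $[0,a-\delta\ell/8]$. We have $C\gtrsim\sigma\ell$ on $[0,1]$ by \eqref{sat}, and $C\ge|R|$ on the rest of the interval by \eqref{ab}. Hence $X_--|X_+|=\min(C,|R|)\gtrsim\sigma\ell$, so that $X_-\asymp\sigma\ell$ and $|X_+/X_-|\le1-c$. Let $\widehat Y(z):=[X_-(1-R'/2R)](z+\hf)$. Taylor's formula gives
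\[
\widehat Y(z)+\frac{(X_+X_-)(z-\hf)}{\widehat Y(z-1)}=C-\frac{R'}2+(X_+-X_-)\frac{R'}{2R}+O\Big(1+\frac\sigma\ell\Big)=C(z)+O\Big(\frac{\sigma\ell}{\La^2}\Big).
\]
Comparing with \eqref{ric}, we see that $\theta:=Y/\widehat Y-1$ satisfies $\theta(\hf)=O(\La^{-2})$, and that $|\theta(z)|\le(1-c/2)|\theta(z-1)|+O(\La^{-2})$ as long as $\theta(z-1)$ is small. Hence $\theta=O(\La^{-2})$ at all the nodes concerned. Finally, $(\alpha+1)_j(-N)_jQ_n(j)=\prod_{x=0}^{j-1}Y(x+\hf)$. This product has $O(\La)$ factors, and the midpoint rule gives \eqref{Qj}.
\end{proof}

\section{Deformation of the Parameters}

We now turn to a neighborhood of the band. Fix $z_0\in[a,b]$, and order the parameters in \eqref{tau} by
\begin{equation}
\begin{aligned}
(A,p)&:=\begin{cases}(\alpha,\ M-\nu-z)&\text{if }M-\nu-z_0\ge\alpha+J/20,\\ (M-\nu-z,\ \alpha)&\text{otherwise,}\end{cases}\\
(B,q)&:=\begin{cases}(\nu+\beta,\ z)&\text{if }z_0\ge\nu+\beta+J/20,\\ (z,\ \nu+\beta)&\text{otherwise.}\end{cases}
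\end{aligned}
\label{choice}
\end{equation}
Write $P:=p+\nu$, let $P_0,q_0$ be the values of $P,q$ at $z=z_0$, and put
\begin{equation}
L:=\min(P_0,q_0)\ \ge\ \La .
\label{L}
\end{equation}
In Sections 5 and 6 all constants are absolute, and we assume only that $L$ is large.

We shall let $p$ and $q$ tend to infinity with $A,B,\nu$ fixed. For this purpose we regard $A,B,p,q$ as independent variables, and put $J:=A+B+\nu+p+q$, which agrees with \eqref{par} for the values \eqref{choice}. Define
\begin{equation}
P_1(y):=y(y+A)(y+p),\qquad P_2(y):=(\nu-y)(B-y)(q-y),\qquad E:=P_1-P_2,
\end{equation}
and
\begin{equation}
\Delta(y):=P_1(y)+P_2(y)=Jy^2+\big(Ap-\nu B-(\nu+B)q\big)y+\nu Bq .
\label{Delta}
\end{equation}
The zeros $y_\pm$ of $\Delta$ play the role of saddle points for the sum $S$. Let $\dd$ be the discriminant of $\Delta$. For the values \eqref{choice}, a direct calculation gives
\[
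\dd=\sigma^2(z-a)(z-b).
\]
The nine sums of one of $0,A,p$ and one of $\nu,B,q$ will be called \emph{entries}; up to a shift by $\hf$, they are the entries of Regge's array \cite{Regge}. The substitution
\begin{equation}
y\mapsto\nu-y,\qquad (A,B,p,q)\mapsto(B-\nu,\,A+\nu,\,q-\nu,\,p+\nu)
\label{sym}
\end{equation}
interchanges $P_1$ with $P_2$, and $P$ with $q$. It reverses the order of the terms in $S$.

Put $w:=p+q$. We call a real quadruple $(A,B,p,q)$ \emph{admissible} if all entries are nonnegative, $\dd\le0$, $\min(P,q)\ge L$, and
\begin{equation}
p>-1,\qquad q>\nu-1,\qquad A\le p+\frac w4,\qquad B\le q+\frac w4,\qquad w\le J\le5w .
\label{adm}
\end{equation}
The quadruple \eqref{choice} at $z=z_0$ is admissible. Indeed, its entries are nonnegative by Section 2.1. Moreover $A\le p+J/20$ and $B\le q+J/20$, so $J\le3w+J/10+2$, whence $J\le5w$.

\begin{lemma}\label{geom}
For an admissible quadruple,
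\[
q\asymp q+A\asymp\Re(q-y_\pm)\asymp|q-y_\pm|,\qquad P\asymp p+B\asymp\Re(p+y_\pm)\asymp|p+y_\pm| .
\]
In particular, $|A|\lesssim q$, $|B|\lesssim P$, $\nu\lesssim\min(P,q)$ and $J\asymp P+q$.
\end{lemma}

\begin{proof}
Let $u_1:=q$ and $u_2:=q+A$. Evaluating $\Delta$ and $\Delta'$ at $q$ gives
\[
J|q-y_\pm|^2=wu_1u_2,\qquad 2J\Re(q-y_\pm)=w(u_1+u_2)+u_1u_2-(q-\nu)(q-B).
\]
Since the entries are nonnegative, each of them is at most $J$, and both $q-\nu$ and $q-B$ are at most $\min(u_1,u_2)$. Also $q-\nu>-1$ and $q-B\ge-w/4$. Hence
\[
-wu_1\le(q-\nu)(q-B)\le u_1u_2+w/4,
\]
and so $\Re(q-y_\pm)\asymp u_1+u_2$. Then $(u_1+u_2)^2\lesssim|q-y_\pm|^2\le u_1u_2$, which proves the first chain. The second follows by \eqref{sym}.
\end{proof}

Wherever $J\ne0$, $\Re(p+y_\pm)>0$ and $\Re(q-y_\pm)>0$, we define a flow by
\begin{equation}
\frac1{\dot p}=\int_0^1\frac{ds}{p+y_s},\qquad \frac1{\dot q}=\int_0^1\frac{ds}{q-y_s},\qquad y_s:=sy_++(1-s)y_- .
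\label{flow}
\end{equation}
The integrals are symmetric in $y_\pm$, so they are analytic in $(A,B,p,q)$, even where $y_+=y_-$. Let $\cI f$ be the linear polynomial interpolating $f$ at $y_\pm$, and put
\begin{gather*}
\cK f:=\frac{f-\cI f}\Delta,\qquad \cD f:=\hf Ef'+\qt E'f,\\
H_0(y):=-\dot p\log(p+y)-\dot q\log(q-y),\qquad H_1(y):=-\frac14\Big(\frac{\dot p}{p+y}+\frac{\dot q}{q-y}\Big).
\end{gather*}
The flow \eqref{flow} is chosen so that $h:=\cI H_0$ does not depend on $y$. The next lemma says that the first correction has the same property.

\begin{lemma}\label{transport}
The polynomial $\omega:=\cI(H_1+\cD\cK H_0)$ does not depend on $y$, and $\dot\dd=-4\omega\dd$.
\end{lemma}

\begin{proof}
By continuity we may assume $\dd\ne0$. We have $\partial_t\Delta=-2H_1\Delta-\hf H_0'E$. At $y=y_\pm$ this gives $\dot y=H_0'E/(2\Delta')$ and
\[
\frac d{dt}\Delta'(y)=-2H_1\Delta'-\hf(H_0''E+H_0'E')+\frac{\Delta''H_0'E}{2\Delta'} .
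\]
At the same points, $\cK H_0=H_0'/\Delta'$ and $(\cK H_0)'=(H_0''\Delta'-H_0'\Delta'')/(2\Delta'^2)$. So the right-hand side equals $-2\Delta'(H_1+\cD\cK H_0)$. Both assertions follow, since $\Delta'(y_+)^2=\Delta'(y_-)^2=\dd$.
\end{proof}

\begin{lemma}\label{real}
The trajectory of \eqref{flow} starting from \eqref{choice} at $z=z_0$ exists and is admissible for all $t\ge0$. Along it, $P\asymp P_0e^t$, $q\asymp q_0e^t$ and $|y_\pm|\lesssim L$.
\end{lemma}

\begin{proof}
By Lemma \ref{transport}, the inequality $\dd\le0$ persists. The other conditions persist because $p$ and $q$ increase. Lemma \ref{geom} then gives $\dot p\asymp P$ and $\dot q\asymp q$. So the trajectory is global, with $P\ge P_0e^{ct}$ and $q\ge q_0e^{ct}$. Next,
\begin{equation}
|y_\pm|^2=\nu Bq/J\lesssim LP_0q/(P+q),
\label{ysize}
\end{equation}
whence $\nu+|y_\pm|\lesssim e^{-ct}\min(P,q)$. Thus $\dot P/P$ and $\dot q/q$ are $1+O(e^{-ct})$. This gives the rates of growth, and \eqref{ysize} then gives $|y_\pm|\lesssim L$.
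\end{proof}

We mark the quantities on this real trajectory by $^\circ$. For a small $\varepsilon>0$, consider the complex polydiscs
\begin{equation}
|A-A^\circ|\le\varepsilon q_0,\quad |B-B^\circ|\le\varepsilon P_0,\quad |p-p^\circ(t)|\le\varepsilon P_0e^t,\quad |q-q^\circ(t)|\le\varepsilon q_0e^t .
\label{poly}
\end{equation}
In estimates we write $J$ for $|J|$. Note that $P_0q_0e^t\asymp JL$. Hence, in \eqref{poly},
\begin{equation}
\text{the coefficient of $y^i$ in }\Delta-\Delta^\circ\text{ is }O(\varepsilon JL^{2-i}),\qquad i=0,1,2,
\label{coef}
\end{equation}
and $y_\pm=y_\pm^\circ+O(\sqrt\varepsilon L)$. Let $\mathcal N$ be the $cL$-neighborhood of the segment $[y_-^\circ,y_+^\circ]$, where $c$ is small and $\sqrt\varepsilon$ is much smaller than $c$. By Lemmas \ref{geom} and \ref{real}, on $\mathcal N$ we have
\begin{equation}
|y|\lesssim L,\qquad \Re(p+y)\gtrsim P_0e^t,\qquad \Re(q-y)\gtrsim q_0e^t,\qquad |P_1|+|P_2|\lesssim JL^2 .
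\label{onN}
\end{equation}
It follows that, in \eqref{poly},
\begin{equation}
\dot p=p+O(L),\qquad \dot q=q+O(L),\qquad \Re\dot p>0,\qquad \Re\dot q>0 .
\label{speed}
\end{equation}

\begin{lemma}\label{complex}
For each small $\varepsilon$ there is $\delta>0$ with the following property. If $|z-z_0|\le\delta\ell$, then the trajectory starting from \eqref{choice} stays in \eqref{poly} for all $t\ge0$, with $\Re p>-1$ and $\Re q>\nu-1$. The limit $\xi(z):=\lim_{t\to\infty}q/p$ exists, is analytic in $z$, and has positive real part.
\end{lemma}

\begin{proof}
Use the coordinates $A/q_0$, $B/P_0$, $e^{-t}p/P_0$, $e^{-t}q/q_0$. We first check that the initial point moves by $O(\delta)$. This requires $\ell\lesssim q_0$ if $A$ or $q$ depends on $z$, and $\ell\lesssim P_0$ if $B$ or $p$ does. If $q=z$, then $q_0\ge J/20\gtrsim\ell$. If $p=M-\nu-z$, then $P_0\ge J/20\gtrsim\ell$. These two remarks settle all cases except $p=\alpha$, $q=\nu+\beta$. In that case $J\le5w\le5\sigma$, so $\ell\le5\La\le5L$.

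By \eqref{speed}, the vector field is $O(e^{-t})$ in these coordinates. It is analytic, so its Lipschitz constant on the polydiscs of half the size is $O(e^{-t}/\varepsilon)$. By Gronwall's inequality, the trajectory stays within $O_\varepsilon(\delta)$ of the real one, and the coordinates converge uniformly in $z$. The inequalities for $\Re p$ and $\Re q$ hold at $t=0$ if $\delta\le1/10$, and persist by \eqref{speed}.
\end{proof}

As $t\to\infty$, the polynomial $\Delta/p$ tends to
\begin{equation}
\wt\Delta(y):=y(y+A)+\xi(\nu-y)(B-y),
\label{Dt}
\end{equation}
with zeros $\wt y_\pm$ and discriminant
\begin{equation}
\wt\dd=\big(A-\xi(\nu+B)\big)^2-4\xi(1+\xi)\nu B .
\label{dt}
\end{equation}
On the band, $\xi$ can be found without reference to the flow. We take $y_+$ and $\wt y_+$ in the upper half-plane, and use principal values.

\begin{prop}\label{phase}
Let $z\in(a,b)$ and $|z-z_0|\le\delta\ell$, and let $A,B,p,q$ be given by \eqref{choice}. Then $\xi(z)$ is the unique positive number for which $\wt\dd<0$ and
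\begin{multline}
A\arg(y_++A)+p\arg(y_++p)+\nu\arg(\nu-y_+)+B\arg(B-y_+)+q\arg(q-y_+)\\
=A\arg(\wt y_++A)+\nu\arg(\nu-\wt y_+)+B\arg(B-\wt y_+).
\label{match}
\end{multline}
Moreover, $\wt\dd/((z-a)(z-b))$ is analytic and nonzero in the whole disc $|z-z_0|\le\delta\ell$.
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $\mathcal N$. Cauchy's estimates for divided differences, together with \eqref{onN}, give
\begin{equation}
\|\cI f\|\lesssim\|f\|,\qquad \|\cK f\|\lesssim\frac{\|f\|}{JL^2},\qquad \|\cD f\|\lesssim JL\|f\| .
\label{ops}
\end{equation}
Since $H_0''=O(e^{-t}/L)$, we obtain, for all $z$ in the disc,
\begin{equation}
\|H_0-h\|\lesssim Le^{-t},\qquad \|H_1+\hf\|\lesssim e^{-t},\qquad |\omega+\hf|\lesssim e^{-t}.
\label{Hsize}
\end{equation}
By Lemma \ref{transport}, $\wt\dd/\dd(0)=\lim p^{-2}\exp(-4\int_0^t\omega)$. This limit is analytic and nonzero, which proves the last assertion. For real $z$ it is positive.

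Now let $z\in(a,b)$. The trajectory is real, with positive entries and $\dd<0$. With $\vartheta(s):=s\log s-s$, put
\[
\Phi(y):=i\pi y-\sum_{s=0,A,p}\vartheta(y+s)-\sum_{s=\nu,B,q}\vartheta(s-y).
\]
At $y_+$ we have $e^{\Phi'}=-P_2/P_1=1$. Moreover, $\pi-\Im\Phi'(y_+)$ is the sum of the base angles of three triangles with apex $y_+$, so it lies in $(0,3\pi)$. Hence $\Phi'(y_+)=0$, and
\begin{equation}
\Phi(y_+)=J-\sum_{s=A,p}s\log(y_++s)-\sum_{s=\nu,B,q}s\log(s-y_+),\qquad \frac d{dt}\Phi(y_+)=h .
\label{Phi}
\end{equation}
The number $h=H_0(y_+)=H_0(\overline{y_+})$ is real, so $\Im\Phi(y_+)$ is conserved. As $t\to\infty$, the function $\Phi+\vartheta(p)+\vartheta(q)$ tends to
\[
\wt\Phi(y):=(i\pi+\log\xi)y-\vartheta(y)-\vartheta(y+A)-\vartheta(\nu-y)-\vartheta(B-y).
\]
Therefore $\wt\Phi'(\wt y_+)=0$ and
\begin{equation}
\wt\Phi(\wt y_+)=A+B+\nu-A\log(\wt y_++A)-\nu\log(\nu-\wt y_+)-B\log(B-\wt y_+).
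\label{Phit}
\end{equation}
Taking imaginary parts proves \eqref{match}.

For uniqueness, note that $\wt\dd$ is a polynomial in $\xi$ of degree at most two, in which $\xi^2$ has coefficient $(\nu-B)^2\ge0$. So the set of $\xi>0$ with $\wt\dd<0$ is an interval. On it $\wt\Phi'(\wt y_+)=0$ by continuity, and $\frac d{d\xi}\Im\wt\Phi(\wt y_+)=\Im\wt y_+/\xi>0$.
\end{proof}

\section{Evolution of the Sum}

Consider one of the trajectories in Lemma \ref{complex}. With $\tau_k$ as in \eqref{tau}, let
\[
\cL[f]:=\sum_{k=0}^n\tau_kf(k+\qt),\qquad V:=|\cL[1]|+|\cL[y]|/L .
\]
At $t=0$ we have $\cL[1]=S(z)$. Writing $\psi=\Gamma'/\Gamma$, we have the exact equation
\begin{equation}
\frac d{dt}\cL[f]=\cL[Hf],\qquad H(y):=-\dot p\,\psi(p+y+\tfrac34)-\dot q\,\psi(q-y+\tfrac34).
\label{exact}
\end{equation}
The terms $\tau_k$ may be exponentially larger than $V$, so errors cannot be estimated term by term. We use instead the relation $\tau_{k+1}P_1(k+1)+\tau_kP_2(k+\hf)=0$. Since $P_1(0)=P_2(\nu)=0$, it gives
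\begin{equation}
\cL[Tf]=0,\qquad Tf(y):=P_1(y-\qt)f(y-\hf)+P_2(y+\qt)f(y+\hf).
\label{loop}
\end{equation}
This is a one-particle form of the discrete loop equations; cf.\ \cite{BGG}. We first construct a functional which lives near $y_\pm$ and nearly satisfies \eqref{loop}. The construction imitates Bleistein's integration by parts \cite{Bl}. Let
\[
\cL_1[f]:=\cL\big[\cI(f+\cD\cK f)\big],\qquad \wt\cL[f]:=\cL_1[f]+\gamma\,f[y_+,y_+,y_-],\qquad \gamma:=-\frac{\cL_1[T1]}{J-3/2},
\]
where $f[\cdot,\cdot,\cdot]$ is the second divided difference.

\begin{lemma}\label{approx}
We have $|\gamma|\lesssim V$, and $\wt\cL=\cL$ on polynomials of degree at most two. For $f$ analytic on $\mathcal N$,
\[
|\wt\cL[f]|\lesssim\|f\|V,\qquad |\wt\cL[Tf]|\lesssim J\|f\|V .
\]
\end{lemma}

\begin{proof}
By \eqref{ops}, $|\cL_1[f]|\lesssim\|f\|V$. Taylor's formula and \eqref{onN} give $Tf=\Delta f-\cD f+O(J\|f\|)$. Since $\cL_1[\Delta f]=\cL[\cI\cD f]$, it follows that
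\[
\cL_1[Tf]=-\cL[\cI\cD\cK\cD f]+O(J\|f\|V)=O(J\|f\|V).
\]
This gives the bound for $\gamma$, and then the two inequalities. Clearly $\wt\cL=\cL$ on linear polynomials. Finally, $T1$ is quadratic with leading coefficient $J-\frac32$, and both functionals annihilate it.
\end{proof}

\begin{lemma}\label{resolvent}
If $\varepsilon$ is a sufficiently small absolute constant, then
\[
|(\cL-\wt\cL)[H]|+|(\cL-\wt\cL)[yH]|/L\lesssim e^{-t}V/L .
\]
\end{lemma}

\begin{proof}
By the symmetry \eqref{sym}, it suffices to treat the term of $H$ which contains $\dot q$. For $j\ge0$, put
\[
s_j:=q+j+\tfrac34,\qquad d_j:=q_0e^t+j,\qquad e_j:=(\cL-\wt\cL)\Big[\frac1{s_j-y}\Big].
\]
We claim that
\begin{equation}
|e_j|\lesssim LV/d_j^4 .
\label{ej}
\end{equation}
Fix $j$, and write $d=d_j$, $\Theta_1:=P_1(q+j+\hf)$, $\Theta_2:=P_2(q+j)$ and $f(y):=1/(q+j+\qt-y)$. The leading coefficients of $P_1$ and $P_2$ cancel, so
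\[
Tf(y)=\frac{\Theta_1}{s_j-y}+\frac{\Theta_2}{s_j-1-y}+\text{a linear polynomial}.
\]
On $\mathcal N$, $f$ differs from a constant by $O(L/d^2)$, and $\wt\cL[T1]=0$. Hence \eqref{loop} and Lemma \ref{approx} give
\begin{equation}
\Theta_1e_j+\Theta_2e_{j-1}=O(JLV/d^2).
\label{rec}
\end{equation}
For $j=0$ the second term is absent, because $P_2(q)=0$. Thus no initial value is needed.

We next show that \eqref{rec} is contracting. First consider the real trajectory, and put $s=q+j$. By Lemma \ref{geom},
\[
P_1(s)\asymp d^2(J+d),\qquad \Delta(s)=J|s-y_+|^2\asymp Jd^2 .
\]
We also have $P_2(s)\le P_1(s)/4$. Indeed, $0\le s-q\le s+A$, and $P_2(s)=(s-q)(s-\nu)(B-s)$ can be positive in only two situations. If $\nu<s<B$, then $s-\nu\le s$ and $B-s\le(s+p)/4$. If $B<s<\nu$, then $\nu-s\le1\le s/4$ and $s-B\le s+p$. It follows that $E(s)\asymp d^2(J+d)$.

Now pass to the polydisc \eqref{poly}. Comparing the factors of $P_1$ and $P_2$ for the difference, and using \eqref{coef} for the sum, we get
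\[
\Theta_1-\Theta_2=E^\circ(q^\circ+j)\big(1+O(\varepsilon+1/L)\big),\qquad
\Theta_1+\Theta_2=\Delta^\circ(q^\circ+j)\big(1+O(\varepsilon+1/L)\big).
\]
Since $|\Theta_1|^2-|\Theta_2|^2=\Re\big[(\Theta_1+\Theta_2)\overline{(\Theta_1-\Theta_2)}\big]$, this yields
\[
|\Theta_1|-|\Theta_2|\gtrsim Jd^2,\qquad |\Theta_2|/d\lesssim d(J+d)\lesssim Jd^2/L .
\]
Suppose that $|e_{j-1}|\le K_1LV/d_{j-1}^4$, or that $j=0$. Then \eqref{rec} gives
\[
|\Theta_1||e_j|\le\frac{K_1LV}{d^4}\Big(|\Theta_2|+O\Big(\frac{Jd^2}L\Big)+O\Big(\frac{Jd^2}{K_1}\Big)\Big)\le\frac{K_1LV}{d^4}|\Theta_1|,
\]
if $K_1$ is a large absolute constant. This proves \eqref{ej}.

Finally, use the partial fraction expansion of $\psi$ and the identity $y/(s-y)=s/(s-y)-1$. The values of $\cL-\wt\cL$ on $\psi(q-y+\frac34)$ and on $y\psi(q-y+\frac34)$ are then
\[
-\sum_je_j=O(LV/d_0^3),\qquad -\sum_js_je_j=O(V/d_0^2).
\]
Since $|\dot q|\lesssim d_0$ and $d_0\ge Le^t$, the lemma follows.
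\end{proof}

We now fix $\varepsilon$, and then $\delta$ by Lemma \ref{complex}. The limit of the sum will be the Jacobi polynomial
\begin{equation}
F(\xi):=\sum_{k=0}^n\frac{(-\xi)^k}{k!\,(n-k)!\,\Gamma(k+A+1)\Gamma(B+\hf-k)}
=\frac{(1+\xi)^n}{\Gamma(n+A+1)\Gamma(B+\hf)}P_n^{(A,B-\nu)}\Big(\frac{1-\xi}{1+\xi}\Big).
\label{F}
\end{equation}

\begin{prop}\label{sum}
For $|z-z_0|\le\delta\ell$, the limit
\begin{equation}
\mu(z):=\lim_{t\to\infty}\frac{\exp\big(-\int_0^t(h+\omega)\big)}{\Gamma(p+1)\Gamma(q+\hf)}
\label{mu}
\end{equation}
exists and is analytic and nonzero. With $\xi=\xi(z)$,
\[
S(z)=\mu(z)\Big\{F(\xi)+O\Big(\frac1L\Big)\Big(|F(\xi)|+\frac{|\xi F'(\xi)|}L\Big)\Big\}.
\]
\end{prop}

\begin{proof}
Since $\psi(s+\frac34)=\log s+1/(4s)+O(s^{-2})$, we have $H=H_0+H_1+O(e^{-t}/L)$ on $\mathcal N$. Recall \eqref{Hsize}, the bound $\|\cD\cK f\|\lesssim\|f\|/L$, and the fact that $\cI$ annihilates both $H_0-h$ and $y(H_0-h)$. With Lemma \ref{transport}, these give
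\[
\wt\cL[H]=(h+\omega)\cL[1]+O(e^{-t}V/L),\qquad \wt\cL[yH]=(h+\omega)\cL[y]+O(Le^{-t}V).
\]
Let $W=(W_1,W_2):=\exp\big(-\int_0^t(h+\omega)\big)\,(\cL[1],\cL[y]/L)$. By \eqref{exact} and Lemma \ref{resolvent},
\[
|\dot W_1|\lesssim e^{-t}|W|/L,\qquad |\dot W_2|\lesssim e^{-t}|W| .
\]
By Gronwall's inequality, $W(\infty)$ exists and $|W(t)|\lesssim|W(\infty)|$ for all $t$. Hence
\[
S(z)=W_1(0)=W_1(\infty)+O(|W(\infty)|/L).
\]
The logarithmic $t$-derivative of the quotient in \eqref{mu} is $H(\qt)-h-\omega$. For large $t$ this is $O(Le^{-t})$, uniformly in $z$, by the same estimates as in \eqref{Hsize}. This proves the assertions about $\mu$. Finally, $\Gamma(p+1)\Gamma(q+\hf)\tau_k$ tends to the $k$th term of \eqref{F}. Therefore $W(\infty)=\mu\cdot\big(F,(\xi F'+\qt F)/L\big)$.
\end{proof}

\section{Main Results}

For $z_0\in[a,b]$, let $A,B,p,q$ and $L$ be given by \eqref{choice} and \eqref{L}. Let $\xi(z)$ be the solution of \eqref{match}, continued analytically from the band, and let $\wt\dd$ be as in \eqref{dt}. Define
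\begin{multline}
\mathcal A(z):=\bigg[\frac{\Gamma(J+\hf)}{\Gamma(p+q+\hf)\Gamma(p+\nu+\hf)\Gamma(p+B+\hf)\Gamma(q+\hf)\Gamma(q+A+\hf)}\bigg]^{1/2}\\
\times\frac{\xi^{A/2}}{(1+\xi)^{(A+B+\nu)/2}}\bigg[\frac{\wt\dd}{\sigma^2(z-a)(z-b)}\bigg]^{1/4},
\label{amp}
\end{multline}
with the branches that are positive on the band.

\begin{theorem}\label{main}
There are absolute constants $\delta,\La_0>0$ such that the following holds for all $\alpha,\beta>-1$ and all $2\le n\le N$ with $\La=n+\hf+\min(\alpha,\beta)\ge\La_0$. Here $z=x+\hf\in\mathbb C$, the numbers $\ell,a,b$ are given by \eqref{par} and \eqref{ab}, and all implied constants are absolute.

{\upshape(i)} Let $\dist(z,[a,b])\ge\delta\ell$ and $\Re z\le(a+b)/2$. With $\Pi$ as in Definition \ref{defPi},
\begin{equation}
\pi_n(x)=\Pi(z)\Big[1+\epsilon(x)+O\Big(\frac1\La\Big)\Big].
\label{outer}
\end{equation}
Here $\epsilon(x)=0$, unless $\alpha M<\lambda$ and $|x-j|<\hf$ for an integer $j\ge0$. In that case
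\[
\epsilon(x)=\frac{\pi_n(j)}{(x-j)\,\Pi'(j+\hf)},
\]
and the value at the node $j$ is given, with relative error $O(1/\La)$, by \eqref{Qj}. For $\Re z\ge(a+b)/2$, the corresponding formula follows from \eqref{refl}.

{\upshape(ii)} Let $z_0\in[a,b]$. The functions $\xi$ and $\mathcal A$ are analytic in the disc $|z-z_0|\le\delta\ell$, and in this disc
\begin{multline}
Q_n(x)=\frac{\Gamma(\alpha+1)\Gamma(n+\beta+1)\,n!\,(N-n)!}{N!}\,\Gamma(x+1)\Gamma(N-x+1)\\
\times\mathcal A(z)\Big\{F(\xi)+O\Big(\frac1L\Big)\Big(|F(\xi)|+\frac{|\xi F'(\xi)|}L\Big)\Big\},
\label{inner}
\end{multline}
where $F$ is the Jacobi polynomial \eqref{F} and $L\ge\La$. Any poles of $\Gamma(x+1)\Gamma(N-x+1)$ in the disc are cancelled by zeros of the coefficients of $F$. For this part it is enough to assume $L\ge\La_0$.
\end{theorem}

\begin{proof}
Let $\delta$ be the constant fixed in Section 6.

(i) We begin far from the band. By Lemma \ref{basic} and Proposition \ref{sing}, there is $K_0=O(1)$ such that the band, the zeros of $u$, and the zeros and poles of $r_0$ lie in $|z-a|\le K_0\ell/2$. We may choose it so that the circle $|z-a|=K_0\ell$ is at distance at least $\ell$ from $Z$. On and outside this circle, $\Pi_0$ extends to an analytic function without zeros, and $\Pi_0\sim z^n$ at infinity. Hence
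\[
\frac{u(z+1)\Pi_0(z)}{u(z)\Pi_0(z+1)}-1
\]
is analytic there and vanishes to second order at infinity. On the circle it is $O(1/(\La\ell))$, by Lemmas \ref{ratioPi} and \ref{ratiou}. By the maximum principle, it is $O(\ell/(\La|z-a|^2))$ outside. Multiplying over $z-1,z-2,\dots$, we obtain $u/\Pi_0=1+O(1/\La)$ for $z\in\IL$ with $|z-a|\ge K_2\ell$, where $K_2$ is a large constant. At such points $D^\chi=1+O(1/\ell)$, by Stirling's formula. So
\begin{equation}
u(z)/\Pi(z)=1+O(1/\La)
\label{uPi}
\end{equation}
holds there.

Take $K=K_2+3$. For the remaining points of $\IL$ we use
\begin{equation}
\frac{u(z+1)\Pi(z)}{u(z)\Pi(z+1)}=1+O\Big(\frac1{\La\ell}\Big).
\label{step}
\end{equation}
Suppose first that we are not in the saturated case. By Lemma \ref{void} and Section 3, neither $u$ nor $\Pi$ vanishes within $\delta\ell/2$ of $\IL$. Lemmas \ref{ratioPi} and \ref{ratiou} give \eqref{step} at the regular points near $\IL$, and the maximum principle extends it to the points near $0$ and $-\alpha$. The set $\IL$ is invariant under $z\mapsto z-1$, and $O(\ell)$ such steps lead to the far region. Hence \eqref{uPi} holds in all of $\IL$. In this case $\epsilon(x)=0$ throughout $\IL$.

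In the saturated case, the same lemmas give \eqref{step} whenever $z$ and $z+1$ are at distance at least $\eta$ from the zeros of $u$. So \eqref{uPi} holds if all of $z,z-1,z-2,\dots$ have this property and avoid the zeros of $\Pi$. This covers $|\Im x|\ge\eta$, and $\Re x\le-\hf$. Every other point of $\IL$ satisfies $|x-j|\le\frac35$ for an integer $j\ge0$.

By \eqref{sat}, $n\eta$ is exponentially small. We can therefore choose $\varrho\in(\frac23,\frac34)$ so that $\pm\varrho$ are at distance at least $3\eta$, modulo $1$, from all zeros of $\pi_n$. The saturated case persists when $\delta$ is halved, so \eqref{uPi} holds on the whole circle $|x-j|=\varrho$. Inside it, the only singularity of $u/\Pi-1$ is a simple pole at $x=j$, with residue $\pi_n(j)/\Pi'(j+\hf)$. By Cauchy's formula this residue is $O(1/\La)$. Subtracting the pole and applying the maximum principle gives \eqref{outer}. When $|x-j|\ge\hf$, the pole term is absorbed in the error. The assertion about the nodes is Lemma \ref{nodes}.

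(ii) By \eqref{QS} and Proposition \ref{sum}, it remains to show that $\mu=\mathcal A\,(1+O(1/L))$. First let $z\in(a,b)$. By Lemma \ref{transport} and \eqref{Phi}, the numerator in \eqref{mu} equals
\[
\big(\dd(t)/\dd(0)\big)^{1/4}\exp\Re\big(\Phi(y_+)|_{0}-\Phi(y_+)|_t\big).
\]
As $t\to\infty$, we have $\dd(t)\sim p^2\wt\dd$, and the denominator in \eqref{mu} is asymptotic to $2\pi p^{1/2}e^{\vartheta(p)+\vartheta(q)}$. Hence, with all untilded quantities now taken at $t=0$,
\[
\mu=\frac1{2\pi}\big(\wt\dd/\dd\big)^{1/4}\exp\Re\big(\Phi(y_+)-\wt\Phi(\wt y_+)\big).
\]
For real $s$ we have $J|s-y_+|^2=\Delta(s)$ and $(1+\xi)|s-\wt y_+|^2=\wt\Delta(s)$. At the points $s$ which occur in \eqref{Phi} and \eqref{Phit}, these values are products of entries, apart from a factor $\xi$ in $\wt\Delta(-A)$. The four entries which involve neither $p$ nor $q$ cancel, and we get
\begin{equation}
\mu=\frac{e^{p+q}J^{J/2}}{2\pi}\prod_{m}m^{-m/2}\cdot\frac{\xi^{A/2}}{(1+\xi)^{(A+B+\nu)/2}}\big(\wt\dd/\dd\big)^{1/4},
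\label{muexp}
\end{equation}
where $m$ runs over the five entries $p+q$, $p+\nu$, $p+B$, $q$, $q+A$.

By Lemma \ref{geom} and \eqref{poly}, these five entries and $J$ have real part $\gtrsim L$ throughout the disc. In view of Proposition \ref{phase}, both sides of \eqref{muexp} are analytic in the disc, so they agree there. The five entries have sum $J+2(p+q)$. Stirling's formula $\Gamma(m+\hf)=\sqrt{2\pi}\,m^me^{-m}(1+O(1/m))$ now turns \eqref{muexp} into \eqref{amp}, with relative error $O(1/L)$.
\end{proof}

\section{Special Cases}

First, we identify $F$ for the four choices in \eqref{choice}. If $(A,B)=(\alpha,\nu+\beta)$, the approximant is $P_n^{(\alpha,\beta)}$ itself. Here $L\ge J/20$, so the error in \eqref{inner} is $O(1/N)$ whatever the degree. If $(A,B)=(\alpha,z)$, then $L\gtrsim\sigma$ by Lemma \ref{geom}, and
\[
\Gamma(x+1)F(\xi)=\frac{{}_2F_1(-n,-x;\alpha+1;-\xi)}{n!\,\Gamma(\alpha+1)}
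\]
is a Meixner polynomial with parameter $1/(1+\xi)$. The choice $(A,B)=(M-\nu-z,\nu+\beta)$ is the reflection of this one. Finally, if $(A,B)=(M-\nu-z,z)$, then
\[
\Gamma(x+1)\Gamma(N-x+1)F(\xi)=\binom Nn K_n\Big(x;\frac1{1+\xi},N\Big)
\]
is a Krawtchouk polynomial.

Next, let $x$ be a node in the disc of Theorem \ref{main}(ii), and put
\[
d(\xi):=\big[n!\,\Gamma(n+A+1)\Gamma(B+\hf)\Gamma(A+B+\hf)\big]^{1/2}\frac{\xi^{A/2}F(\xi)}{(1+\xi)^{(A+B+\nu-1)/2}} .
\]
We have $\xi\,\partial_\xi\log(d/F)=-\hf(\wt y_++\wt y_-)+O(1)=O(L)$. Hence \eqref{norm} and \eqref{inner} give
\begin{equation}
\sqrt{\frac{\rho(x)}{h_n}}\,Q_n(x)=\bigg[\frac{\wt\dd}{(1+\xi)^2(z-a)(z-b)}\bigg]^{1/4}
\Big\{d(\xi)+O\Big(\frac1L\Big)\Big(|d(\xi)|+\frac{|\xi d'(\xi)|}L\Big)\Big\}.
\label{CG}
\end{equation}
For nonnegative integers $\alpha$ and $\beta$, the left-hand side is a Clebsch--Gordan coefficient, up to sign. The function $d(\xi)$ is, again up to sign, an element of the rotation matrix of spin $(A+B+\nu-1)/2$ at the angle $2\arctan\sqrt\xi$. Thus \eqref{CG} is an approximation of the type proposed in \cite{LY}, with an error bound.

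The order of the error in \eqref{outer} cannot be improved. Take $\alpha=\beta=0$ and $z=M(1-\cosh\theta)/2$, with $\theta$ fixed and large enough that $z\in\IL$, and let $N\to\infty$. Then $\Pi(z)\sim(-Me^\theta/4)^n(1-e^{-2\theta})^{-1/2}$, while $M^{-n}\pi_n$ tends to a monic shifted Legendre polynomial. By the Laplace--Heine expansion \cite[Theorem 8.21.3]{Sz},
\[
\lim_{N\to\infty}\frac{\pi_n(x)}{\Pi(z)}=1+\frac{\coth\theta-1}{8n}+O(n^{-2}).
\]

We end with a comparison with \cite{LW}, where the number of nodes is called $N$ rather than $N+1$. For fixed $\alpha,\beta$ and constant $n/N\in(0,1)$, we have $\La\asymp\ell\asymp n$. Formula \eqref{outer} then plays the part of the outer formula in \cite{LW}. The exponentially small term near the nodes, for which that formula gives an upper bound, is here evaluated by \eqref{Qj}. Formula \eqref{inner} takes the place of the two Airy-type formulas, which are simpler in that particular regime. In contrast to them, \eqref{outer} and \eqref{inner} keep the error $O(1/n)$ in all other regimes. These include $n\asymp\sqrt N$, where the saturated regions first appear; $N-n=O(1)$, where the band collapses; $\alpha M\approx\lambda$, where a saturated region turns into a void; and $\alpha,\beta\to\infty$ at arbitrary rates.

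\end{document}
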